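\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\par\medskip\noindent\underline{STEP #1.} (\emph{#2})\ }

\title{Stationary random measures: Short proofs of surface-order covariance asymptotics and central limit theorems}
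\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krishnapur and Yogeshwaran that expresses the limiting covariance of a hyperuniform random measure in two dilated $C^1$ domains as an integral over their common boundary. Increments of indicator functions take only the values $0,\pm1$, and on these values $2ab=|a+b|-|a-b|$. The covariance is therefore governed by a difference of two $L^1$ norms, whose asymptotics follow from the divergence theorem by duality. The same proof covers all sets of finite volume and finite perimeter, as those authors expected. Independently of this, we shorten the proofs of their two central limit theorems by means of a simpler formula for cumulants.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s:intro}

The mass that a stationary random measure gives to a large region typically has variance proportional to the volume. For hyperuniform random measures the volume term cancels, and if correlations decay fast enough, the remaining fluctuations come from the boundary. Two regions are then correlated, at the scale of surface area, only through the boundary that they share. This picture goes back to work on Coulomb systems \cite{Martin80,Lebowitz83}. Krishnapur and Yogeshwaran \cite[Theorem 3.1]{KY} established it for general stationary random measures and $C^1$ domains, in every dimension and without isotropy.

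Their proof analyses the overlap of the thin layers that two domains sweep out under a small translation. It constructs charts valid for both boundaries at once, localizes by a partition of unity, and compares four intervals on each vertical line, according to the orientations of the boundaries. The main purpose of this article is to prove their theorem without examining that overlap at all. Our contributions are the following.
\begin{enumerate}
\item We prove \cite[Theorem 3.1]{KY} under its original hypotheses (Theorem~\ref{t:cov}). The local analysis is replaced by the identity
\begin{equation}
\label{e:polar}
2ab=|a+b|-|a-b|,\qquad a,b\in\{-1,0,1\},
\end{equation}
and one integration by parts. The only geometric facts needed are the divergence theorem and the implicit function theorem.

\item With the Gauss--Green formula of De Giorgi in place of the divergence theorem, the same argument applies to sets of finite perimeter (Theorem~\ref{t:perimeter}). This extension was anticipated in \cite[Section 3.1]{KY}.

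\item The other two theorems of \cite{KY} are central limit theorems. As a supplement, we reprove them (Theorems~\ref{t:sobolev} and~\ref{t:holder}). Their cumulant reduction, which involves a weighted sum of products indexed by all maps $[m]\to[m-1]$, is replaced by the expansion of a single product (Proposition~\ref{p:cum}).
\end{enumerate}

Section~\ref{s:prelims} fixes notation and derives the covariance formula. Section~\ref{s:indicator} contains the main proof and its extension. Section~\ref{s:clt} and Appendix~\ref{s:app} concern the central limit theorems and are not needed for Section~\ref{s:indicator}. Earlier work is discussed next to the result to which it relates.

\subsection{Preliminaries on random measures}
\label{s:prelims}

\paragraph{Notation:} We write $|z|$ for the Euclidean norm of a vector, $|A|$ for the volume of a Borel set, and $\sigma$ for $(d-1)$-dimensional Hausdorff measure on $\R^d$, $d\ge1$. The total variation of a signed measure $\mu$ is $\|\mu\|$. Functions are real valued, $\langle f,g\rangle=\int fg$, and
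\[
D_zf(x):=f(x+z)-f(x).
\]

Let $\cX$ be a stationary random measure on $\R^d$ with intensity $\lambda$ and locally finite second moments. Separating the diagonal in the second moment measure gives a constant $\lambda_D\ge0$ and a symmetric measure $\beta$ on $\R^d\setminus\{0\}$ such that, for $F\ge0$,
\[
\E\iint F(x,y)\,\cX(\md x)\cX(\md y)=\lambda_D\int F(x,x)\,\md x+\iint F(x,x+z)\,\beta(\md z)\,\md x .
\]
The \emph{truncated correlation measure} is $\bK(\md z):=\beta(\md z)-\lambda^2\md z$.

\medskip
\noindent\textbf{As in \cite{KY}, we assume throughout that $\|\bK\|<\infty$.}
\medskip

For $L\ge1$ put $\cX_L(f):=\int f(x/L)\,\cX(\md x)$ and $\cX_L(A):=\cX_L(1_A)=\cX(LA)$. Let $f,g\in L^1\cap L^2$ and $c(z):=\int f(x)g(x+z)\,\md x$. The definition of $\bK$ and a change of scale give
\begin{equation}
\label{e:cov0}
L^{-d}\cov(\cX_L(f),\cX_L(g))=\lambda_D\,c(0)+\int c(z/L)\,\bK(\md z).
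\end{equation}
Since $\langle D_zf,D_zg\rangle=2c(0)-c(z)-c(-z)$ and $\bK$ is symmetric, this is the familiar formula
\begin{equation}
\label{e:cov}
L^{-d}\cov(\cX_L(f),\cX_L(g))=\Big(\lambda_D+\int\bK\Big)\langle f,g\rangle-\frac12\int\langle D_{z/L}f,D_{z/L}g\rangle\,\bK(\md z).
\end{equation}
We call $\cX$ \emph{hyperuniform} if $\lambda_D+\int\bK=0$.

\section{Covariance of indicator statistics}
\label{s:indicator}

We treat $C^1$ domains in Section~\ref{s:C1} and sets of finite perimeter in Section~\ref{s:perimeter}.

\subsection{Covariance asymptotics}
\label{s:C1}

An open set $A$ has $C^1$ boundary if, near each boundary point and in suitable coordinates, it is the region above the graph of a $C^1$ function. Its outer unit normal is denoted by $N_A$.

\begin{theorem}[{\cite[Theorem 3.1]{KY}}]
\label{t:cov}
Let $\cX$ be a stationary random measure on $\R^d$ with $\|\bK\|<\infty$, and let $A,B$ be bounded open sets with $C^1$ boundaries. The following hold as $L\to\infty$.
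\begin{enumerate}
\item $L^{-d}\cov(\cX_L(A),\cX_L(B))\to(\lambda_D+\int\bK)\,|A\cap B|$.
\item If $\lambda_D+\int\bK=0$ and $\int|z|\,|\bK|(\md z)<\infty$, then
\begin{equation}
\label{e:main}
L^{1-d}\cov(\cX_L(A),\cX_L(B))\to-\frac12\int_{\partial A\cap\partial B}\eps(x)\left[\int|z\cdot N_A(x)|\,\bK(\md z)\right]\sigma(\md x),
\end{equation}
where $\eps(x)=\pm1$ if $N_B(x)=\pm N_A(x)$, and $\eps(x)=0$ otherwise.
\end{enumerate}
\end{theorem}

Other proofs are available under additional hypotheses. For planar isotropic point processes, Sodin, Wennman and Yakir \cite{SWY} study the flux of a random electric field through rectifiable curves, following Buckley and Sodin \cite{BS}. Jalowy and Stange \cite{JS} treat boxes by direct computation. Antezana, Levi, Marzo and Ortega-Cerd\`a \cite{ALMO} find the variance asymptotics of bounded $BV$ statistics of isotropic point processes, from which covariances follow by the usual polarization. They rely on the Fourier formula of Beretti and Gennaioli \cite{BG} for the jumps of a $BV$ function.

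We use one lemma. It is a standard fact about directional variation (see Galerne \cite{Galerne}), it involves a single function and no boundary, and its proof is a few lines long.

\begin{lemma}
\label{l:L1}
Let $u\in L^1(\R^d)$ and $z\in\R^d$. Suppose that $\mu$ is a finite signed Borel measure such that $\int u\;z\cdot\nabla\varphi=\int\varphi\,\md\mu$ for all $\varphi\in C^1_c(\R^d)$. Then $s^{-1}\|D_{sz}u\|_1$ is at most $\|\mu\|$ for every $s>0$, and tends to $\|\mu\|$ as $s\downarrow0$.
\end{lemma}

We deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{t:cov}]
Take $f=1_A$ and $g=1_B$ in \eqref{e:cov}. The last integrand there is uniformly bounded, and it tends to zero for each $z$ because translation is continuous in $L^2$. This proves the first statement. Under the hypotheses of the second, \eqref{e:cov} reads
\begin{equation}
\label{e:h}
L^{1-d}\cov(\cX_L(A),\cX_L(B))=-\frac12\int h_{1/L}(z)\,\bK(\md z),\qquad h_s(z):=\frac1s\langle D_{sz}1_A,D_{sz}1_B\rangle .
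\end{equation}

\step{1}{Polarization in $L^1$} Apply \eqref{e:polar} to $a=D_{sz}1_A(x)$ and $b=D_{sz}1_B(x)$, and integrate in $x$:
\[
2h_s(z)=\frac1s\|D_{sz}(1_A+1_B)\|_1-\frac1s\|D_{sz}(1_A-1_B)\|_1 .
\]
Extend $N_A$ by zero off $\partial A$, and $N_B$ by zero off $\partial B$. By the divergence theorem, Lemma~\ref{l:L1} applies to $u=1_A\pm1_B$ with $\md\mu=z\cdot(N_A\pm N_B)\,\md\sigma$. It gives
\begin{gather}
2|h_s(z)|\le\big(\sigma(\partial A)+\sigma(\partial B)\big)\,|z|,\label{e:dom}\\
\lim_{s\downarrow0}2h_s(z)=\int\Big(|z\cdot(N_A+N_B)|-|z\cdot(N_A-N_B)|\Big)\,\md\sigma.\label{e:lim}
\end{gather}

\step{2}{Reading off the limit} The integrand in \eqref{e:lim} vanishes off $\partial A\cap\partial B$. At points of $\partial A\cap\partial B$ where $N_B=\pm N_A$, it equals $\pm2|z\cdot N_A|$. At the remaining points the two boundaries meet transversally. By the implicit function theorem these points form a $C^1$ submanifold of dimension $d-2$ (empty if $d=1$), which is $\sigma$-null. Hence
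\[
\lim_{s\downarrow0}h_s(z)=\int_{\partial A\cap\partial B}\eps(x)\,|z\cdot N_A(x)|\,\sigma(\md x).
\]
By \eqref{e:dom} and dominated convergence we may pass to the limit in \eqref{e:h}, and Fubini's theorem gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:L1}]
The total variation of a finite signed Borel measure, and in particular the $L^1$ norm of a function, is the supremum of its integrals against $\varphi\in C_c^1$ with $|\varphi|\le1$. For such $\varphi$, the fundamental theorem of calculus and the hypothesis, applied to translates of $\varphi$, give
\[
-\frac1s\int\varphi\,D_{sz}u=\int u(x)\,\frac{\varphi(x)-\varphi(x-sz)}{s}\,\md x=\int_0^1\!\!\int\varphi(x-tsz)\,\mu(\md x)\,\md t .
\]
The right side is at most $\|\mu\|$, so $s^{-1}\|D_{sz}u\|_1\le\|\mu\|$. It also tends to $\int\varphi\,\md\mu$ as $s\downarrow0$, so $\liminf_{s\downarrow0}s^{-1}\|D_{sz}u\|_1\ge\int\varphi\,\md\mu$. Take the supremum over $\varphi$.
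\end{proof}

\begin{remark}[Sources of the argument]
\label{r:sources}
The reduction \eqref{e:h} and the negligibility of transversal intersections also appear in \cite{KY}. Step 1 replaces the rest of their Lemma 3.2.

For a single set, it is well known that $a^2=|a|$ turns a variance into an $L^1$ norm; see \cite{Galerne} and \cite[Section 2]{ALMO}. Ordinary polarization loses this advantage, because increments of $1_A\pm1_B$ can equal $\pm2$. One way around this is to study quadratic difference quotients through the fine structure of $BV$ functions, as Poliakovsky \cite{Poliakovsky} does. Another, used for heat kernels in \cite{BPP}, is to cut the two sets into disjoint pieces and identify the measure-theoretic boundaries of the pieces, which need not be $C^1$ even when $A$ and $B$ are. Identity \eqref{e:polar} makes both unnecessary. We have not found it used for this purpose, and it is this route, rather than the value of $\lim h_s$, that we put forward as new.
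\end{remark}

\subsection{Sets of finite perimeter}
\label{s:perimeter}

A Borel set $A$ has \emph{finite perimeter} if the distributional gradient of $1_A$ is a finite vector measure. Bounded Lipschitz domains, and boxes in particular, are examples. De Giorgi's structure theorem \cite[Theorem 15.9]{Maggi} states that the reduced boundary $\partial^*A$ of such a set has finite $\sigma$-measure and carries a Borel unit vector field $N_A$ with two properties.
\begin{enumerate}
\item[(a)] $\int_A\nabla\varphi=\int_{\partial^*A}\varphi\,N_A\,\md\sigma$ for all $\varphi\in C_c^1(\R^d)$.
\item[(b)] Up to a $\sigma$-null set, $\partial^*A$ is a countable union of compact sets $F_i$, where $F_i$ lies in a $C^1$ hypersurface $M_i$ and $N_A$ is normal to $M_i$ on $F_i$.
\end{enumerate}

\begin{theorem}
\label{t:perimeter}
Theorem~\ref{t:cov} holds for all Borel sets $A,B$ of finite volume and finite perimeter, with $\partial^*A\cap\partial^*B$ in place of $\partial A\cap\partial B$.
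\end{theorem}

\begin{proof}
Repeat the proof with reduced boundaries. Formula \eqref{e:cov} applies because $1_A,1_B\in L^1\cap L^2$. In Step 1, use (a) in place of the divergence theorem. In Step 2, (b) shows that the points of $\partial^*A\cap\partial^*B$ with $N_B\ne\pm N_A$ lie, up to a null set, in countably many transversal intersections of $C^1$ hypersurfaces. They therefore form a $\sigma$-null set.
\end{proof}

\section{Central limit theorems for statistics of point processes}
\label{s:clt}

For a hyperuniform process, \eqref{e:cov} writes the variance in terms of a product of two increments. We now write the $m$th cumulant in terms of products of $m$ increments, and derive the central limit theorems of \cite{KY} from this.

\subsection{The central limit theorems}

Let $\cX$ be a simple stationary point process with locally integrable correlation functions $\rho_m$ of all orders. Then $\lambda_D=\lambda$. Let $\Pi(m)$ be the set of partitions of $[m]=\{1,\dots,m\}$. The truncated correlation functions $\rho_m^T$ are determined by
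\begin{equation}
\label{e:trunc}
\rho_m(x_1,\dots,x_m)=\sum_{\pi\in\Pi(m)}\ \prod_{b\in\pi}\rho^T_{\#b}\big((x_i)_{i\in b}\big).
\end{equation}
They are symmetric and translation invariant. Put $\kappa_\ell(z):=\rho^T_{\ell+1}(z_1,\dots,z_\ell,0)$ for $z\in(\R^d)^\ell$, so that $\kappa_1$ is the density of $\bK$.

\begin{assumption}[{\cite[Assumption 4.2]{KY}}]
\label{a:sum}
For every $\ell\ge1$ and almost every $x\in(\R^d)^\ell$, the function $\rho^T_{\ell+1}(x,\cdot)$ is integrable, with integral $-\ell\,\rho^T_\ell(x)$.
\end{assumption}

The case $\ell=1$ is hyperuniformity. The assumption holds for determinantal processes with projection kernels \cite{KY} and, by Zhu and Guo \cite{ZG}, for the zeros of the planar Gaussian entire function.

\begin{theorem}[Sobolev statistics, {\cite[Theorem 4.3]{KY}}]
\label{t:sobolev}
Let Assumption~\ref{a:sum} hold. Suppose that for each $m\ge2$ there is an integer $d_m\ge m$ such that
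\begin{equation}
\label{e:moments}
\int(1+|z|)^{d_m}|\kappa_{m-1}(z)|\,\md z<\infty\qquad\text{and}\qquad\int p(z)\,\kappa_{m-1}(z)\,\md z=0
\end{equation}
for every monomial $p$ with $m\le\deg p<d_m$. Let $k\ge1$ be an integer such that the moments of $\bK$ of orders $1,\dots,2k-1$ vanish and $2(d-d_m)<m(d-2k)$ for all large $m$. Then for every $f\in L^1\cap H^k$,
\[
Y_L(f):=\frac{\cX_L(f)-\E\cX_L(f)}{L^{(d-2k)/2}}\ \xrightarrow{\ d\ }\ N(0,Q(f)),\qquad Q(f):=\frac{(-1)^k}{(2k)!}\int\|(z\cdot\nabla)^kf\|_2^2\,\bK(\md z).
\]
\end{theorem}

\begin{theorem}[H\"older statistics, {\cite[Theorem 4.5]{KY}}]
\label{t:holder}
Let Assumption~\ref{a:sum} hold, let $\alpha\in[0,1]$, and suppose that $\int|z|^{\alpha m}|\kappa_{m-1}(z)|\,\md z<\infty$ for all $m\ge2$. Let $f$ be compactly supported and $\alpha$-H\"older (bounded and measurable if $\alpha=0$). If $\var\cX_L(f)\ge cL^{-2\alpha+\delta}$ for some $c,\delta>0$ and all large $L$, then
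\[
\frac{\cX_L(f)-\E\cX_L(f)}{\sqrt{\var\cX_L(f)}}\ \xrightarrow{\ d\ }\ N(0,1).
\]
\end{theorem}

\begin{remark}
These are the statements of \cite{KY} in different notation. Our $Q(f)$ is their $Q_{2k}^{\kappa}(f,f)$. They impose the vanishing in \eqref{e:moments} on products of $m$ non-constant monomials, each in one of $z_1,\dots,z_{m-1}$. Every monomial of degree at least $m$ is such a product: start with one factor for each $z_i$ that occurs, and split factors until there are $m$. Their integrability conditions on products of powers of the $|z_i|$ are equivalent to ours, since $|z|$ is comparable to $\max_i|z_i|$. For $\alpha=0$, compact support is understood, as in their proof.
\end{remark}

\subsection{Cumulants of linear statistics}

Number the blocks of a partition $\pi$ by $1,\dots,\ell(\pi)$, and let $\pi(i)$ be the number of the block containing $i$. For a function $F$ on $(\R^d)^m$ set
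\[
C_m(F):=\sum_{\pi\in\Pi(m)}\int F(y_{\pi(1)},\dots,y_{\pi(m)})\,\rho^T_{\ell(\pi)}(y)\,\md y .
\]
Let $f$ be bounded with compact support, and write $f_i(x):=f(x_i)$. The classical formula for the $m$th cumulant, proved in Appendix~\ref{s:app}, is
\begin{equation}
\label{e:classical}
\cum_m\cX(f)=C_m(f_1\cdots f_m).
\end{equation}
The idea of rewriting it in terms of increments is due to Krishnapur and Vir\'ag; see \cite[Proposition 4.12]{KY}. We do so by reading Assumption~\ref{a:sum} as the vanishing of the marginals of $C_m$. This viewpoint is familiar from sum rules for charged systems \cite{Martin88}, and is also behind \cite[Appendix B]{KY} and \cite{ZG}.

\begin{proposition}
\label{p:cum}
Let Assumption~\ref{a:sum} hold and let every $\kappa_\ell$ be integrable. For $m\ge2$ and bounded compactly supported $f$,
\begin{equation}
\label{e:cum}
\cum_m\cX_L(f)=-\frac{L^d}{2}\sum_{\pi\in\Pi(m-1)}\int\Phi_\pi(z/L)\,\kappa_{\ell(\pi)}(z)\,\md z,
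\end{equation}
where $\Phi_\pi(z):=\int D_{z_{\pi(1)}}f(x)\prod_{i=1}^{m-1}D_{z_{\pi(i)}}f(x)\,\md x$.
\end{proposition}

\begin{proof}
By scaling we may take $L=1$. Let $F$ be a monomial of degree $m$ in $f_1,\dots,f_m$. The integrals in $C_m(F)$ converge absolutely, since $f\in L^1\cap L^\infty$ and $\kappa_\ell\in L^1$.

If $F$ omits some $f_j$, then $C_m(F)=0$. Indeed, fix a partition of $[m]\setminus\{j\}$ into $\ell$ blocks, and let $J$ be the corresponding integral of $F$ against $\rho_\ell^T$. Adding $j$ to an existing block contributes $\ell J$ in total. Making $\{j\}$ a new block contributes $-\ell J$, by Assumption~\ref{a:sum}.

Now expand $P:=(f_1-f_m)\prod_{i<m}(f_i-f_m)$. The only monomial that omits no $f_j$ is $f_1\cdots f_m$, and its coefficient is $-2$. So \eqref{e:classical} gives $\cum_m\cX(f)=-\frac12C_m(P)$. As $P$ vanishes when $x_i=x_m$ for some $i<m$, only partitions having $\{m\}$ as a block contribute. Calling the variable of that block $x$, and the others $x+z_1,\dots,x+z_\ell$, gives \eqref{e:cum}.
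\end{proof}

\subsection{Proofs of central limit theorems}

As in \cite{KY}, we use Janson's theorem \cite[Theorem 1]{Janson}: centred random variables with all moments converge in law to $N(0,v)$ if their variances tend to $v\ge0$ and their $m$th cumulants tend to zero for every sufficiently large $m$.

Two observations serve both proofs. First, $\kappa_{m-1}$ is locally integrable, hence integrable under either moment hypothesis. By Assumption~\ref{a:sum}, each $\kappa_\ell$ with $1\le\ell\le m-1$ is a constant multiple of a marginal of $\kappa_{m-1}$. It therefore inherits the conditions imposed on $\kappa_{m-1}$. Second, $D_wf$ vanishes outside a set of volume at most $2|\supp f|$. So for compactly supported $\alpha$-H\"older $f$,
\begin{equation}
\label{e:Phi}
|\Phi_\pi(z)|\le C|z|^{\alpha m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sobolev}]\leavevmode
\step{1}{The variance} By the first observation, $\bK$ has moments of all orders. Put $S(t):=\lambda+\int\cos(t\cdot z)\,\bK(\md z)$ and $\hat f(t):=\int e^{it\cdot x}f(x)\,\md x$. By \eqref{e:cov0} and Plancherel's theorem,
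\[
\var Y_L(f)=(2\pi)^{-d}\int|\hat f(t)|^2\,L^{2k}S(t/L)\,\md t .
\]
All derivatives of $S$ of orders $0,\dots,2k-1$ vanish at the origin, and those of order $2k$ are bounded and continuous. Hence $L^{2k}|S(t/L)|\le C|t|^{2k}$ and $L^{2k}S(t/L)\to\frac{(-1)^k}{(2k)!}\int(t\cdot z)^{2k}\,\bK(\md z)$. For $f\in L^1\cap H^k$ it follows that $\var Y_L(f)\le C\|f\|_{H^k}^2$ and, by dominated convergence, that $\var Y_L(f)\to Q(f)$.

\step{2}{Smooth $f$} Let $f\in C_c^\infty$. Then $\Phi_\pi$ is smooth with bounded derivatives of every order, because each $z$-derivative of its integrand is uniformly bounded and vanishes for $x$ outside a set of volume at most $2|\supp f|$. By \eqref{e:Phi} with $\alpha=1$, its Taylor polynomial of degree $d_m-1$ at the origin has no terms of degree below $m$. By \eqref{e:moments} and the first observation, this polynomial contributes nothing to \eqref{e:cum}. The remainder is bounded by $C|z|^{d_m}$, so $\cum_m\cX_L(f)=O(L^{d-d_m})$. Thus $\cum_mY_L(f)\to0$ for all large $m$, and Janson's theorem applies.

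\step{3}{General $f$} We approximate as in \cite{RV,KY}. For $g\in C_c^\infty$ and $\theta\in\R$, Step 1 gives
\[
\big|\E e^{i\theta Y_L(f)}-\E e^{i\theta Y_L(g)}\big|\le C|\theta|\,\|f-g\|_{H^k}.
\]
Let $L\to\infty$, and then let $g\to f$ in $H^k$. Since $Q$ is continuous on $H^k$, we obtain $\E e^{i\theta Y_L(f)}\to e^{-\theta^2Q(f)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:holder}]
By \eqref{e:cum} and the two observations, $\cum_m\cX_L(f)=O(L^{d-\alpha m})$. The standardized statistic therefore has $m$th cumulant $O(L^{d-m\delta/2})$. This tends to zero for $m>2d/\delta$, and Janson's theorem applies.
\end{proof}

\appendix
\section{Appendix: The classical cumulant formula}
\label{s:app}

Formula \eqref{e:classical} is well known; see for instance \cite[Claim 4.3]{NS}. To derive it, put $v=e^{tf}-1$. As formal power series in $t$,
\[
\E e^{t\cX(f)}=\E\prod_{x\in\cX}(1+v(x))=1+\sum_{\ell\ge1}\frac1{\ell!}\int v^{\otimes\ell}\rho_\ell=\exp\Big(\sum_{\ell\ge1}\frac1{\ell!}\int v^{\otimes\ell}\rho^T_\ell\Big),
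\]
where the last equality follows from \eqref{e:trunc}. The coefficient of $t^m/m!$ in $v^{\otimes\ell}(y)$ is the sum of $\prod_{i=1}^mf(y_{\tau(i)})$ over surjections $\tau:[m]\to[\ell]$. Each partition of $[m]$ into $\ell$ blocks arises from $\ell!$ surjections. Hence the coefficient of $t^m/m!$ in the exponent is $C_m(f_1\cdots f_m)$.

\begin{thebibliography}{99}

\bibitem{ALMO} J.~Antezana, M.~Levi, J.~Marzo and J.~Ortega-Cerd\`a. Functions of bounded variation and point processes. arXiv:2606.08304, 2026.

\bibitem{BG} T.~Beretti and L.~Gennaioli. Fourier transform of BV functions and applications. arXiv:2407.13347, 2024.

\bibitem{BPP} C.~Brena, E.~Pasqualetto and A.~Pinamonti. Sobolev and BV functions on RCD spaces via the short-time behaviour of the heat kernel. arXiv:2212.03910, 2022.

\bibitem{BS} J.~Buckley and M.~Sodin. Fluctuations of the increment of the argument for the Gaussian entire function. arXiv:1608.05590, 2016.

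\bibitem{Galerne} B.~Galerne. Computation of the perimeter of measurable sets via their covariogram. Applications to random sets. \emph{Image Anal. Stereol.} 30:39--51, 2011.

\bibitem{JS} J.~Jalowy and H.~Stange. Box-covariances of hyperuniform point processes. arXiv:2506.13661, 2025.

\bibitem{Janson} S.~Janson. Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. \emph{Ann. Probab.} 16:305--312, 1988.

\bibitem{KY} M.~Krishnapur and D.~Yogeshwaran. Stationary random measures: Covariance asymptotics, variance bounds and central limit theorems. arXiv:2411.08848, 2024. Numbering refers to the revised version.

\bibitem{Lebowitz83} J.~L.~Lebowitz. Charge fluctuations in Coulomb systems. \emph{Phys. Rev. A} 27:1491--1494, 1983.

\bibitem{Maggi} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

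\bibitem{Martin88} Ph.~A.~Martin. Sum rules in charged fluids. \emph{Rev. Mod. Phys.} 60:1075--1127, 1988.

\bibitem{Martin80} Ph.~A.~Martin and T.~Yalcin. The charge fluctuations in classical Coulomb systems. \emph{J. Stat. Phys.} 22:435--463, 1980.

\bibitem{NS} F.~Nazarov and M.~Sodin. Correlation functions for random complex zeroes: strong clustering and local universality. \emph{Comm. Math. Phys.} 310:75--98, 2012.

\bibitem{Poliakovsky} A.~Poliakovsky. Jump detection in Besov spaces via a new BBM formula. Applications to Aviles--Giga type functionals. arXiv:1703.04208, 2017.

\bibitem{RV} B.~Rider and B.~Vir\'ag. The noise in the circular law and the Gaussian free field. \emph{Int. Math. Res. Not.}, Art. ID rnm006, 2007.

\bibitem{SWY} M.~Sodin, A.~Wennman and O.~Yakir. The random Weierstrass zeta function II. Fluctuations of the electric flux through rectifiable curves. arXiv:2211.01312, 2022.

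\bibitem{ZG} X.~Zhu and F.~Guo. Higher-order sum rules for zeros of the planar Gaussian entire function. arXiv:2610.23697, 2026.

\end{thebibliography}

\end{document}
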